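# A short proof of the hydrodynamic limit for the stochastic ranking process with space-time dependent intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori proved an almost sure hydrodynamic limit, and almost sure convergence of tagged particles, for move-to-front systems whose unbounded jump rates depend on position and time. We give a short proof from textbook facts, including the construction of the limit. The idea is that a particle can separate from its mean-field copy only if its own Poisson measure has an atom in a thin strip whose width is fixed in advance. These events are independent, so the law of large numbers applies to them. The proof needs no moment condition on the size of the jump rates and no rate of convergence for the initial data.

## 1. Introduction

### The model

Fix $T>0$. Let $W$ be a set of continuous functions $w:[0,1]\times[0,T]\to[0,\infty)$ with
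$$\ell(w):=\sup_{y\ne y',\,t}\frac{|w(y,t)-w(y',t)|}{|y-y'|}<\infty .$$
We write $\|\cdot\|$ for supremum norms, and give $W$ the supremum metric, under which it is separable. A *Poisson measure* means a Poisson random measure on $(0,T]\times[0,\infty)$ with intensity $ds\,d\xi$. An atom $(s,\xi)$ has *time* $s$ and *height* $\xi$.

Let $w_1,w_2,\dots\in W$. For each $N$, let $y_1^N,\dots,y_N^N$ be a permutation of $0,\frac1N,\dots,\frac{N-1}N$, and let $\nu^N_1,\dots,\nu^N_N$ be independent Poisson measures. No relation between different $N$ is assumed. Almost surely the atoms of $\nu^N_1,\dots,\nu^N_N$ have distinct times, and only finitely many lie below any given height. We always work on this event.

The *stochastic ranking process* starts from $Y_i^N(0)=y_i^N$. At each atom $(s,\xi)$ of $\nu_i^N$ with
$$\xi<w_i(Y_i^N(s-),s),$$
particle $i$ jumps to $0$, and every particle $j$ with $Y^N_j(s-)<Y_i^N(s-)$ moves by $+1/N$. There is no other motion. Put
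$$\mu_t^N=\frac1N\sum_{i=1}^N\delta_{(w_i,Y_i^N(t))}.$$

### Known results

For rates that do not depend on position, the limit of $\mu^N_t$ was found by K. Hattori and T. Hattori [1] and by Hariya et al. [2]. Nagahata [3] treated tagged particles. Hattori and Kusuoka [4] allowed position dependence, for uniformly bounded rates and initial data converging in a total variation sense.

The best result I know is Hattori's [5, Theorem 2]. It gives parts (b) and (c) of the theorem below, with (3) stated for each fixed $h$ and $y$. It assumes that $W\subset C^1$ and that:

1. $C_W:=\sup_{w\in W}\|\partial w/\partial y\|<\infty$;
2. $\mu_0^N\to\mu_0$ weakly, at a polynomial rate on uniformly bounded equicontinuous families of test functions;
3. $\int\|w\|\,d\mu_0^N\to\int\|w\|\,d\mu_0<\infty$.

The limit itself is constructed in a separate paper [6]. I know of no other proof in this generality.

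### Statement

We assume only the following.

**(H1)** $\mu_0^N$ converges weakly to a probability measure $\mu_0$ on $W\times[0,1]$.

**(H2)** There is $K>0$ with $\frac1N\sum_{i=1}^N\ell(w_i)\le K$ for all $N$.

Assumption 2 contains (H1), and assumption 1 implies (H2).

The limit is described through last jump times. A *profile* is a function $G:[0,T]\times[-1,T]\to[0,1]$, written $G_t(a)$, that has left limits in $t$. Given a profile $G$, a point $(w,z)\in W\times[0,1]$ and a realisation $\nu$ of a Poisson measure, define the *label process* $A$ of $(G,w,z,\nu)$ as follows. Start from $A(0)=-z$. *Accept* an atom $(s,\xi)$ of $\nu$ if
$$\xi<r(s):=w\big(G_{s-}(A(s-)),s\big),\tag{1}$$
and in that case set $A(s)=s$. Between accepted atoms, $A$ is constant.

Only atoms of height less than $\|w\|$ matter, so this is a finite recursion. The path $A$ is non-decreasing, and $A(t)\le t$. By the *typical particle* for $G$ we mean the label process in which $(w,z)$ is random with law $\mu_0$ and $\nu$ is an independent Poisson measure.

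**Theorem.** *Assume (H1) and (H2).*

**(a)** *There is a unique continuous profile $F$ whose typical particle satisfies*
$$F_t(a)=P(A(t)>a)\quad\text{for all }t,a.\tag{2}$$
*Let $\mu_t$ be the law of $(w,F_t(A(t)))$.*

**(b)** *Almost surely, for every bounded continuous $h:W\to\mathbb R$,*
$$\Delta_N(h):=\sup_{t\in[0,T],\,y\in[0,1]}\Big|\int_{W\times[y,1]}h(w)\,(\mu_t^N-\mu_t)(dw,dz)\Big|\longrightarrow0 .\tag{3}$$
*Also, almost surely, $\sup_t d(\mu_t^N,\mu_t)\to0$ for every metric $d$ that metrises weak convergence.*

**(c)** *Suppose that $\nu_i^N=\nu_i$ for all $N$ and $y_i^N\to y_i$, for $i=1,\dots,L$. Put*
$$v(y,s)=\int_{W\times[y,1]}w(z,s)\,\mu_s(dw,dz)\in[0,\infty].$$
*Then almost surely, for each $i\le L$, the equation*
$$Y_i(t)=y_i+\int_0^t v(Y_i(s-),s)\,ds-\int_{(0,t]\times[0,\infty)}Y_i(s-)\,\mathbf 1\{\xi<w_i(Y_i(s-),s)\}\,\nu_i(ds,d\xi)\tag{4}$$
*has a unique càdlàg $[0,1]$-valued solution, and $\sup_t|Y_i^N(t)-Y_i(t)|\to0$.*

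Each $Y_i$ is a function of $\nu_i$ alone, so $Y_1,\dots,Y_L$ are independent. Section 7 checks that $F$ and $\mu_t$ are the objects called $y_C$ and $\mu_t$ in [5]. The theorem therefore contains [5, Theorems 1 and 2].

### What is new

As in [5], we couple each particle to a copy that is driven by the limit profile and uses the same Poisson measure. This is the standard mean-field coupling; see Sznitman [7] and, for rates depending on the last jump time, Chevallier [8]. The parametrisation by last jump times is also in [4, 5, 6].

The difficulty is that the events "particle $i$ separates from its copy" are dependent. In [5] their joint probabilities are bounded through a hierarchy of multi-time Gronwall inequalities. That argument rests on a uniform law of large numbers with moment bounds, imported from another paper, on series expansions for a non-Markovian point process, and on [6].

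The new step here is Proposition 3, which dominates the separation events pathwise by *independent* events. After that, a qualitative law of large numbers is enough. A single one-particle lemma gives this domination, the existence of the limit, and all the dependence on initial data that we need.

The weaker hypotheses come at no extra cost. For example, take $y_i^N=(i-1)/N$, a smooth $g\ge0$, and a typical realisation of an i.i.d. sequence $c_i\ge0$. The theorem covers $w_i=c_i+g$ even when $Ec_1=\infty$. It also covers $w_i=c_ig$ with $c_1$ unbounded and integrable, for which $C_W=\infty$ if $g$ depends on $y$. We claim no polynomial rate of convergence. Such rates occur in the intermediate estimates of [5] but not in its main theorem.

### Tools

Besides Banach's fixed point theorem and elementary measure theory, we use three standard facts.

* **Compensation formula** [9, §II.3]. If $\nu$ is a Poisson measure and $f\ge0$ is predictable, then $E\int f\,d\nu=E\iint f\,ds\,d\xi$.
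* **Law of large numbers (LLN).** Suppose that for each $N$ the variables $X^N_1,\dots,X^N_N$ are independent with values in $[0,c]$. Then $\frac1N\sum_i(X_i^N-EX_i^N)\to0$ almost surely, whatever the dependence between different $N$. This follows from Borel–Cantelli and Hoeffding's bound $2e^{-2N\varepsilon^2/c^2}$ on the probability of a deviation $\varepsilon$ [10].
* **Portmanteau theorem** [11, §2]. Weak convergence $m_N\to m$ on a metric space can be tested on bounded Lipschitz functions. It implies $\int f\,dm_N\to\int f\,dm$ for bounded measurable $m$-a.e. continuous $f$. It also implies $\liminf\int f\,dm_N\ge\int f\,dm$ for lower semicontinuous $f\ge0$.

The function $\ell$ is a supremum of continuous functions, so it is lower semicontinuous. Hence (H1) and (H2) give
$$\int\ell(w)\,d\mu_0\le K,\qquad z\text{ is uniform on }[0,1]\text{ under }\mu_0 .\tag{5}$$

## 2. One particle

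Fix a deterministic continuous profile $G$ and a point $(w,z)$. Let $\nu$ be a Poisson measure, and let $A$ and $r$ be as in (1). For a deterministic continuous $\rho:[0,T]\to[0,\infty)$, let $\sigma(\rho)$ be the time of the first atom of $\nu$ in the strip
$$\{(s,\xi):|\xi-r(s)|\le\rho(s)\}.$$
Put $\sigma(\rho)=\infty$ if there is no such atom.

**Lemma 1.**

(i) *$P(\sigma(\rho)\le t)\le2\int_0^t\rho(s)\,ds$.*

(ii) *Let $G'$ be any profile and $A'$ the label process of $(G',w,z,\nu)$. If $A$ and $A'$ first differ at time $s$, and $\ell(w)\|G'_{s-}-G_s\|\le\rho(s)$, then $\sigma(\rho)\le s$.*

(iii) *For almost every $\nu$ the following holds. If profiles $G^n$ converge uniformly to $G$ and $(w^n,z^n)\to(w,z)$, then the label processes $A^n$ of $(G^n,w^n,z^n,\nu)$ converge uniformly to $A$.*

Parts (ii) and (iii) are pathwise, so $G'$ and $G^n$ may be random.

*Proof.* (i) The process $r$ is predictable. By the compensation formula, the expected number of atoms in the strip up to time $t$ equals the expected area of that part of the strip. This area is at most $2\int_0^t\rho$.

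(ii) Since $A(s-)=A'(s-)$, the two thresholds (1) at time $s$ differ by at most $\ell(w)\|G'_{s-}-G_s\|\le\rho(s)$. The atom at time $s$ is accepted by exactly one of the two processes. Its height therefore lies between the two thresholds, so it lies in the strip.

(iii) By (i) with $\rho=0$, almost surely every atom satisfies $\xi\ne r(s)$. For large $n$, both processes reject all atoms higher than $\|w\|+1$. Go through the finitely many other atoms in order of time. Suppose that, for large $n$, the processes $A^n$ and $A$ accept the same atoms before $(s,\xi)$. Then $A^n(s-)\to A(s-)$, so their thresholds satisfy $r^n(s)\to r(s)\neq\xi$. Hence they also treat $(s,\xi)$ alike for large $n$. By induction they accept exactly the same atoms for large $n$, and then $\|A^n-A\|\le|z^n-z|$. ∎

## 3. The limit: proof of (a)

Let $G$ be a continuous profile with typical particle $A$, and put $(\Phi G)_t(a)=P(A(t)>a)$.

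Fix $(t,a)$. Almost surely $z\neq-a$ and $\nu$ has no atom at time $t$ or $a$. Then $A$ is constant near $t$ and $A(t)\ne a$, so $\mathbf 1\{A(t')\le a'\}$ is constant for $(t',a')$ near $(t,a)$. By dominated convergence,
$$(t,a)\mapsto E\big[h(w)\mathbf 1\{A(t)\le a\}\big]\ \text{ is continuous for every bounded measurable }h.\tag{6}$$
In particular, $\Phi$ maps continuous profiles to continuous profiles.

Let $G'$ be another continuous profile, with typical particle $A'$ built from the same $(w,z,\nu)$. Condition on $(w,z)$ and apply Lemma 1(i) and (ii) with $\rho(s)=\ell(w)\|G_s-G'_s\|$. With (5), this gives
$$\|(\Phi G)_t-(\Phi G')_t\|\le P(A(t)\ne A'(t))\le2K\int_0^t\|G_s-G'_s\|\,ds .$$
So $\Phi$ contracts the complete metric $\sup_te^{-4Kt}\|G_t-G'_t\|$ by a factor $1/2$. It therefore has a unique fixed point $F$. This proves (a). ∎

From now on $A$ is the typical particle for $F$. By (2) and (5), $F_t(a)$ is non-decreasing in $t$ and non-increasing in $a$, and
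$$F_t(-1)=1,\qquad F_t(t)=0,\qquad F_0(-y)=y\quad(0\le y\le1).\tag{7}$$
In particular, $F_t$ maps $[-1,t]$ onto $[0,1]$.

The variable $A(t)$ has no atoms and its tail function is $F_t$, so $F_t(A(t))$ is uniform on $[0,1]$. It follows that
$$\{A(t)\le a\}=\{F_t(A(t))\ge F_t(a)\}\quad\text{up to a null set}.\tag{8}$$
Indeed, the first event is contained in the second, and both have probability $1-F_t(a)$. Hence
$$\varphi^h_t(a):=E\big[h(w)\mathbf 1\{A(t)\le a\}\big]=\int_{W\times[F_t(a),1]}h(w)\,d\mu_t .\tag{9}$$

## 4. The particle system and its independent copy

Let $A_i^N(t)$ be the last time in $(0,t]$ at which particle $i$ jumped to $0$, or $-y_i^N$ if it has not yet jumped. Put
$$F_t^N(a)=\frac1N\#\{j:A_j^N(t)>a\}.$$
The particles always stand in decreasing order of their labels: this holds at time $0$, and a particle that moves to the front receives the largest label. Therefore
$$Y_i^N(t)=F_t^N(A_i^N(t)),\qquad A_i^N(t)\le a\iff Y_i^N(t)\ge F_t^N(a).\tag{10}$$
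So, pathwise, $A_i^N$ is the label process of $(F^N,w_i,y_i^N,\nu_i^N)$.

Let $\bar A_i^N$ be the label process of $(F,w_i,y_i^N,\nu_i^N)$. Since $F$ is deterministic, $\bar A_1^N,\dots,\bar A^N_N$ are independent.

**Lemma 2.** *For each bounded continuous $h$, almost surely*
$$\frac1N\sum_{i=1}^Nh(w_i)\mathbf 1\{\bar A_i^N(t)\le a\}\longrightarrow\varphi_t^h(a)\quad\text{uniformly in }(t,a).$$

*Proof.* We may assume $h\ge0$. Fix $(t,a)$, and let $p(w,z)$ be the probability that the label process of $(F,w,z,\nu)$ is at most $a$ at time $t$. If $z\ne-a$, this label almost surely differs from $a$. Lemma 1(iii) and dominated convergence then show that $p$ is continuous at $(w,z)$.

Thus $p$ is $\mu_0$-a.e. continuous. By (H1), the mean of the left side satisfies
$$\int hp\,d\mu_0^N\to\int hp\,d\mu_0=\varphi_t^h(a).$$
The LLN now gives almost sure convergence at each fixed $(t,a)$.

Uniformity follows as in the Glivenko–Cantelli theorem. Both sides are non-increasing in $t$ and non-decreasing in $a$. On a cell of a finite rectangular grid, each side therefore lies between its values at two opposite corners. So the uniform error is at most the largest error at a grid point plus the largest oscillation of $\varphi^h$ on a cell. The first term tends to $0$ almost surely, and by (6) the second is arbitrarily small for a fine grid. ∎

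Let $\tau_i$ be the first time at which $A_i^N$ and $\bar A_i^N$ differ, with $\tau_i=\infty$ if they never do. The next result is the main step.

**Proposition 3.** *Almost surely, $D_N:=\frac1N\#\{i:\tau_i\le T\}\to0$.*

*Proof.* Fix $\varepsilon>0$ and put $\eta(t)=2\varepsilon e^{2Kt}$, so that
$$2K\int_0^t\eta(s)\,ds=\eta(t)-2\varepsilon .$$
Let $\sigma_i$ be the time $\sigma(\rho)$ of Section 2 for the copy $\bar A_i^N$, with $\rho=\ell(w_i)\eta$. It is a function of $\nu_i^N$ alone, so *$\sigma_1,\dots,\sigma_N$ are independent.* Put
$$B_N(t)=\frac1N\#\{i:\sigma_i\le t\},\qquad\bar F_t^N(a)=\frac1N\#\{i:\bar A_i^N(t)>a\}.$$

*Step 1. Almost surely, for all large $N$,*
$$\|\bar F_t^N-F_t\|\le\varepsilon\quad\text{and}\quad B_N(t)\le\eta(t)-\varepsilon\qquad\text{for all }t\in[0,T].\tag{11}$$

The first bound is Lemma 2 with $h=1$. For the second, Lemma 1(i) and (H2) give $EB_N(t)\le\eta(t)-2\varepsilon$. Choose $0=t_0<\dots<t_m=T$ with $\eta(t_k)-\eta(t_{k-1})\le\varepsilon/2$. By the LLN, almost surely, for large $N$ we have $B_N(t_k)\le\eta(t_k)-\frac32\varepsilon$ for every $k$. For $t\in[t_{k-1},t_k]$ it follows that $B_N(t)\le B_N(t_k)\le\eta(t)-\varepsilon$.

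*Step 2. If (11) holds, then $\sigma_i\le\tau_i$ for every $i$.*

Suppose not. Among the indices with $\tau_i<\sigma_i$, choose $i$ for which $s=\tau_i$ is smallest. Let $t<s$. Any $j$ with $A_j^N(t)\ne\bar A_j^N(t)$ has $\tau_j\le t<s$, so $\sigma_j\le\tau_j\le t$ by minimality. Hence $\|F_t^N-\bar F_t^N\|\le B_N(t)$, and (11) gives
$$\|F_t^N-F_t\|\le B_N(t)+\varepsilon\le\eta(t).$$
Letting $t\uparrow s$ gives $\|F_{s-}^N-F_s\|\le\eta(s)$. Lemma 1(ii), with $G=F$ and $G'=F^N$, now gives $\sigma_i\le s=\tau_i$. This is a contradiction.

By the two steps, almost surely $D_N\le B_N(T)\le2\varepsilon e^{2KT}$ for all large $N$. Let $\varepsilon\to0$ along a sequence. ∎

Replacing $\bar A_i^N$ by $A_i^N$ changes the average in Lemma 2 by at most $\|h\|D_N$. So for each bounded continuous $h$, almost surely
$$R_N(h):=\sup_{t,a}\Big|\frac1N\sum_{i=1}^Nh(w_i)\mathbf 1\{A_i^N(t)\le a\}-\varphi_t^h(a)\Big|\longrightarrow0 .\tag{12}$$
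In particular, $\|F^N-F\|=R_N(1)\to0$ almost surely. What remains is to translate from labels to positions.

## 5. The empirical measure: proof of (b)

Given $t$ and $y$, choose $a$ with $F_t(a)=y$. By (9), $\varphi_t^h(a)$ is the integral of $h$ over $W\times[y,1]$ against $\mu_t$. By (10), the average in (12) is the integral of $h$ over $W\times[F_t^N(a),1]$ against $\mu_t^N$. At most $N|F_t^N(a)-y|+1$ particles lie between $y$ and $F^N_t(a)$. Therefore
$$\Delta_N(h)\le R_N(h)+\|h\|\Big(R_N(1)+\frac1N\Big)\longrightarrow0\quad\text{almost surely.}$$

The null set can be chosen independently of $h$. Since $W$ is separable, the bounded continuous functions on $W$ have a countable subset $\mathcal H$ that is dense for the $L^1(\mu_0)$ seminorm. Work on the event where (3) holds for all $h'\in\mathcal H$. The $W$-marginals of $\mu^N_t$ and $\mu_t$ do not depend on $t$, so
$$\Delta_N(h)\le\Delta_N(h')+\int|h-h'|\,d(\mu_0^N+\mu_0)\longrightarrow2\int|h-h'|\,d\mu_0 .$$
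The limit can be made arbitrarily small, so (3) holds for every $h$ on this event.

A bounded Lipschitz function $g$ on $W\times[0,1]$ is the uniform limit of $g(w,\lfloor mz\rfloor/m)$ as $m\to\infty$. Each of these is a finite sum of functions $h(w)\mathbf 1\{z\ge y\}$. So on the same event $\sup_t|\int g\,d(\mu_t^N-\mu_t)|\to0$.

The map $t\mapsto\mu_t$ is weakly continuous, because $F_t(A(t))$ is almost surely continuous at each fixed $t$. Hence $\mu^N_{t_N}\to\mu_t$ weakly whenever $t_N\to t$. By compactness of $[0,T]$, we get $\sup_td(\mu_t^N,\mu_t)\to0$. ∎

## 6. Tagged particles: proof of (c)

Let $A_i$ be the label process of $(F,w_i,y_i,\nu_i)$, and put $Y_i(t)=F_t(A_i(t))$.

*Convergence.* Almost surely $F^N\to F$ uniformly, so $A_i^N\to A_i$ uniformly by Lemma 1(iii). Since $F$ is uniformly continuous, $Y_i^N(t)=F_t^N(A_i^N(t))$ converges to $Y_i(t)$ uniformly in $t$.

*The equation.* Let $\max(a,0)\le u\le t$, and consider the typical particle. An accepted atom at a time $s>u$ moves its label above $a$ for good. So $\mathbf 1\{A(u)\le a<A(t)\}$ equals the number of accepted atoms with $s\in(u,t]$ and $A(s-)\le a$. We have $A(s-)=A(s)$ for all but finitely many $s$, so the compensation formula and (8) give
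$$F_t(a)-F_u(a)=\int_u^tE\big[w(F_s(A(s)),s)\,\mathbf 1\{A(s)\le a\}\big]\,ds=\int_u^tv(F_s(a),s)\,ds .\tag{13}$$
The integral is finite because the left side is at most $1$.

By (7), $Y_i(0)=y_i$. The atoms accepted by $A_i$ are exactly those with $\xi<w_i(Y_i(s-),s)$, and at these $Y_i(s)=F_s(s)=0$. Between them $A_i$ is constant, so by (13) the increments of $Y_i$ are $\int v(Y_i(s),s)\,ds$. Thus $Y_i$ solves (4).

*Uniqueness.* Let $Y$ and $Y'$ solve (4). Between the finitely many atoms of $\nu_i$ of height at most $\|w_i\|$, both are absolutely continuous. Since $v(y,t)$ is non-increasing in $y$,
$$\frac d{dt}(Y-Y')^2=2(Y-Y')\big(v(Y,t)-v(Y',t)\big)\le0\quad\text{for almost every }t.$$
At each of those atoms, equal left limits give equal values. As $Y(0)=Y'(0)$, we conclude that $Y=Y'$. ∎

This completes the proof of the theorem.

## 7. Agreement with the notation of [5]

In [5], characteristic curves are indexed by points $\gamma=(y_0,t_0)\in[0,1]\times[0,T]$ with $y_0t_0=0$. The map $\gamma\mapsto a=t_0-y_0$ identifies these points with $[-1,T]$.

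A *flow* in [5] is a continuous function $\theta(\gamma,t)\in[0,1]$, defined for $t\ge t_0$, with $\theta(\gamma,t_0)=y_0$. It is required to be non-decreasing in $t$, and non-increasing and onto $[0,1]$ as a function of $a$. Extended by $0$ for $a>t$, a flow is a continuous profile.

The point process $\tilde\nu_{\theta,w,z}$ of [5] has intensity $w(\theta((z,0),t),t)$ before its first arrival, and $w(\theta((0,s),t),t)$ when its last arrival was at time $s$. It is thus the counting process of the atoms accepted in (1). Now $A(t)\le a$ holds exactly when $z\ge y_0$ and no atom is accepted in $(t_0,t]$. So, with $A$ the typical particle for $\theta$,
$$\varphi_\theta(dw,\gamma,t):=\int_{z\in[y_0,1]}P\big(\tilde\nu_{\theta,w,z}(t)=\tilde\nu_{\theta,w,z}(t_0)\big)\,\mu_0(dw,dz)=P(w\in dw,\ A(t)\le a).$$

In [5], $y_C$ is the flow solving $\theta(\gamma,t)=1-\varphi_\theta(W,\gamma,t)$. This is equation (2). By (7) and monotonicity $F$ is a flow, so part (a) shows that $y_C$ exists, is unique, and equals $F$.

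Finally, the measure $\mu_t$ of [5] is determined by
$$\mu_t(dw\times[y_C(\gamma,t),1])=\varphi_{y_C}(dw,\gamma,t).$$
This is (9), so the two definitions of $\mu_t$ agree.
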